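\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lthm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frE}{\mathfrak{E}}
\newcommand{\shP}{\mathrm{\#P}}
\newcommand{\shBIS}{\mathrm{\#BIS}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}

\title{A Dichotomy for Stable Matchings\\ with Restricted Preferences}
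\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable matchings of an instance correspond to the downsets of its rotation poset. Every finite poset arises in this way, and as a result counting stable matchings and finding fair ones are hard. Cheng and Rosenbaum asked which restricted preference models avoid this, and studied four of them. We give a criterion that applies to \emph{every} restriction on the rankings that the agents may hold, when agents are allowed to declare partners unacceptable.

Call a set of permitted rankings a \emph{domain}. Draw an arc $a\to b$ if some permitted ranking puts $a$ ahead of $b$, and let the \emph{width} of the domain be the directed pathwidth of this digraph. For any class of domains for the men and any class for the women, exactly one of the following holds.
\begin{enumerate}
\item One of the two classes has bounded width. Then some complete bipartite poset is never realized, and in polynomial time one can count stable matchings, sample them uniformly, and find median, sex-equal and balanced stable matchings.
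\item Both classes have unbounded width. Then every finite poset is realized, counting is $\shP$-hard and $\shBIS$-equivalent, and all three fairness problems are hard.
\end{enumerate}
The same parameter gives a dichotomy for counting stable roommate assignments.

For $k$-range preferences we lower the parameter dependence of these algorithms from $2^{O(k^2)}$ to $2^{O(k)}$, and we need only one side of the market to be restricted. We also show that the largest pathwidth of a $k$-range rotation poset is $\Theta(k^2)$, with complete or incomplete lists.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the stable marriage problem, men and women rank the partners they find acceptable. We look for a matching in which no man and woman would both rather be with each other. Gale and Shapley~\cite{GS62} showed that such a matching exists and is easy to find. Their algorithm favors one side as much as possible, so choosing a fairer outcome requires an understanding of the whole set of stable matchings.

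Irving and Leather~\cite{IL86} described this set. The stable matchings of an instance $I$ correspond to the downsets of a poset $\calR(I)$, its rotation poset. We say that $I$ \dft{realizes} any poset isomorphic to $\calR(I)$. They also proved that every finite poset is realized. Consequently, counting stable matchings is $\shP$-hard, and approximating their number is equivalent to $\shBIS$, the problem of counting independent sets in a bipartite graph~\cite{PB83,DGGJ04}. It is also hard to find median~\cite{Che10}, sex-equal~\cite{Kat93} and balanced~\cite{Fed95} stable matchings.

Preferences in real markets are correlated, and one may hope that this removes the difficulty. Bhatnagar, Greenberg and Randall~\cite{BGR08} proposed several models of restricted preferences, and Cheng and Rosenbaum~\cite{CR20} studied the posets that such models realize. They found two kinds of behavior. Every poset is realized if the men share just two preference lists, or if preferences are determined by six attributes. In the \emph{$k$-range} model, where the ranks given to any one agent differ by less than $k$, rotation posets have pathwidth $O(k^2)$ and the problems above become tractable.

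Each of these models was treated by its own argument. Our goal is a single criterion that says, for an arbitrary restriction on rankings, which behavior occurs.

\subsection{Our Contributions}

A \dft{domain} is a nonempty set of rankings of a finite set. The lists of one side \dft{conform} to a domain if, after renaming the agents, each list is a sublist of one of its rankings. In other words, each agent picks a permitted ranking and strikes out the unacceptable partners. Let $\frD$ and $\frE$ be classes of domains. A \dft{$(\frD,\frE)$-instance} is one in which the men's lists conform to a member of $\frD$ and the women's lists conform to a member of $\frE$.

The \dft{preference digraph} of a domain has an arc $a\to b$ whenever some ranking puts $a$ ahead of $b$. The \dft{width} of the domain is the directed pathwidth of this digraph (Section~\ref{sec:width}). A domain has width zero exactly when it consists of a single ranking, a master list. We write $\mathcal K_q$ for the poset in which each of $q$ minimal elements lies below each of $q$ maximal elements. Throughout, $n$ is the number of agents.

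\paragraph{The dichotomy.} Our main result is the following.

\begin{thm}\label{thm:main}
Let $\frD$ and $\frE$ be any classes of domains.
\begin{enumerate}
\item Suppose that all members of $\frD$, or all members of $\frE$, have width at most $k$. Then no $(\frD,\frE)$-instance realizes $\mathcal K_{2k+5}$. In time $n^{O(k+1)}$ one can count the stable matchings of such an instance, sample one uniformly, and find a median, a sex-equal and a balanced stable matching.
\item Suppose that both classes have unbounded width. Then every poset with $p$ elements is realized by a $(\frD,\frE)$-instance with $2p$ men and $2p$ women. On $(\frD,\frE)$-instances, counting stable matchings is $\shP$-hard and $\shBIS$-equivalent, finding a median stable matching is $\shP$-hard, and finding a sex-equal or a balanced stable matching is NP-hard.
\end{enumerate}
\end{thm}

The theorem assumes nothing about the classes. They need not be decidable or closed under any operation, and the width may grow arbitrarily slowly. The algorithms see only the submitted lists. In particular, a model that realizes all of the posets $\mathcal K_q$ realizes every poset.

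A domain containing a ranking and its reverse has a complete preference digraph, and so has the largest possible width. Thus the single-peaked, single-crossing, Euclidean and attribute models all fall under part~2 when partners may be unacceptable, even if both sides are restricted. The $k$-range model falls under part~1. When one side is unrestricted, the same criterion decides whether every poset is realized with \emph{complete} lists (Theorem~\ref{thm:complete}).

\paragraph{Stable roommates.} In the roommates problem, all agents belong to one set and their lists conform to one domain.

\begin{thm}\label{thm:roommates}
Let $\frD$ be any class of domains, and consider roommates instances that conform to a member of $\frD$. If $\frD$ has bounded width, then in polynomial time one can count the stable matchings, sample one uniformly, and find one of minimum cost for any costs on the pairs. Otherwise counting is $\shP$-hard, and has no fully polynomial randomized approximation scheme (FPRAS) unless $\mathrm{NP}=\mathrm{RP}$.
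\end{thm}

\paragraph{Sharp results for $k$-range preferences.} A domain has \dft{range $k$} if the positions of each element in its rankings differ by at most $k-1$. For instances with complete lists and range $k$ on both sides, the algorithms of~\cite{CR20} take time $2^{O(k^2)}n^{O(1)}$. That paper asks whether its bound $O(k^2)$ on the pathwidth can be improved (Question~7), and what happens for incomplete lists (Question~2). The pathwidth bound turns out to be tight, but the running time can still be improved.

\begin{thm}\label{thm:range}
Suppose that the lists of one side conform to a domain of range $k$. The lists of the other side are arbitrary.
\begin{enumerate}
\item Given any one ranking of the domain, the five tasks in Theorem~\ref{thm:main}(1) can be performed in time $2^{O(k)}n^{O(1)}$.
\item The Hasse diagram of the rotation poset has pathwidth less than $8k^2$.
\item For each $k\ge10$ there is an instance with complete lists and range $k$ on both sides whose Hasse diagram has treewidth at least $\lfloor k/10\rfloor^2/6-1$.
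\end{enumerate}
\end{thm}

One consequence is that all five tasks take polynomial time with high probability when one side has Mallows preferences of fixed dispersion (Corollary~\ref{cor:mallows}).

\paragraph{What is not settled.} We do not decide whether $\shBIS$ has an FPRAS. Theorem~\ref{thm:main} only identifies the restrictions that avoid this question. Nor do we classify the models in which both sides are restricted \emph{and} all lists must be complete. Width is not the right criterion there (Section~\ref{sec:discussion}).

\subsection{Related Work}

The closest work is that of Cheng and Rosenbaum~\cite{CR20}. Our hard instance is a variant of their generic construction with a single edge color, and they observed that two master lists per side suffice to realize every poset with incomplete lists. The new point is that one instance fits into \emph{every} pair of wide domains. In Section~\ref{sec:grid} we also use their method of completing lists block by block. Chebolu, Goldberg and Martin proved hardness of approximate counting in attribute and Euclidean models, for marriage~\cite{CGM12a} and for roommates~\cite{CGM12b}. Eppstein~\cite{Epp20} studied the posets that arise when the graph of stable pairs is restricted.

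Master lists were studied by Irving, Manlove and Scott~\cite{IMS08}. Schlotter~\cite{Sch22} considers instances that acquire a master list after a few swaps or deletions, and also works with a digraph of preferences. Bounded width permits a linear number of such defects and exponentially many stable matchings. Holzman and Samet~\cite{HS14} relate disagreement among rankings to the spread of stable partners, in the spirit of our Lemma~\ref{lem:partners}. Gupta, Saurabh and Zehavi~\cite{GSZ17} solve the sex-equal and balanced problems in time exponential in the treewidth of the rotation poset. For a different parameterization of optimal stable roommates, see~\cite{CR26}. For unrestricted $\shBIS$, Liu and Yin~\cite{LY26} recently gave a subexponential approximation scheme.

Several of our tools are standard elsewhere. Large matchings across a cut are known obstructions to small pathwidth in semi-complete digraphs~\cite{FP13}. Uncrossing minimum vertex covers is familiar from maximum matching width~\cite{ST16}. Our dynamic program merges partial solutions with the same effect on the future, as in ordered binary decision diagrams~\cite{Bry86}. The reduction in Section~\ref{sec:hardness} adapts the reduction from Clique to partially ordered knapsack~\cite{JN83}.

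\subsection{Paper Overview}

Section~\ref{sec:background} reviews rotations and relates width to inversions. Section~\ref{sec:generic} gives a way to build instances with prescribed rotations. Section~\ref{sec:large} shows that wide domains realize all posets. Section~\ref{sec:small} shows that in a narrow domain the rotation poset is separated by a few chains, and uses this to represent all stable matchings compactly. Section~\ref{sec:range} treats $k$-range preferences. Section~\ref{sec:algorithms} derives the algorithmic and hardness results, and Section~\ref{sec:discussion} lists open questions.

\section{Background and Preliminaries}\label{sec:background}

An instance has a set $M$ of men and a set $W$ of women. Each agent has a strictly ordered list of acceptable partners, and acceptability is mutual. An acceptable pair \dft{blocks} a matching if each of its members is unmatched or prefers the other to their partner. A matching is \dft{stable} if no pair blocks it. All stable matchings match the same agents~\cite{GSo85}. In the man-optimal stable matching $\mu_0$, every man has his best stable partner and every woman her worst. In the woman-optimal stable matching $\mu_z$ the roles are reversed.

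\subsection{The Rotation Poset}

Delete every pair in which one member ranks the other below their own worst stable partner. This does not change the set of stable matchings, and it leaves the unmatched agents with empty lists. When discussing rotations we may therefore assume that all stable matchings are perfect.

A \dft{rotation exposed in} a stable matching $\mu$ is a cyclic sequence $(m_1,w_1),\dots,(m_\ell,w_\ell)$ of pairs of $\mu$ such that, for each $i$, the first woman after $w_i$ on the list of $m_i$ who prefers him to her partner is $w_{i+1}$. \dft{Eliminating} the rotation moves each $m_i$ to $w_{i+1}$ and gives another stable matching. The rotations are the differences between consecutive stable matchings in the men's preference order, so they depend only on the stable matchings and that order. We use the following facts; see also~\cite[Section~2]{CR20}.

\begin{lthm}[\cite{IL86,Gus87,GI89}]\label{thm:rotations}
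The rotations of $I$ form a poset $\calR(I)$ with these properties.
\begin{enumerate}
\item Eliminating the rotations of a downset from $\mu_0$ gives a bijection from downsets to stable matchings. Every sequence of eliminations leading from $\mu_0$ to $\mu_z$ uses each rotation once.
\item The rotations containing a given woman form a chain. Her partner, and the intersection of the downset with this chain, determine each other.
\item The order of $\calR(I)$ is the transitive closure of a digraph $G(I)$ that can be computed in polynomial time. It has an edge $\pi\to\rho$, for $\pi\neq\rho$, in the following two cases.
\begin{description}
\item[Rule 1.] $\pi$ moves a man $m$ to a woman $w$, and $(m,w)$ belongs to $\rho$.
\item[Rule 2.] $\rho$ moves a man $m$ from $x$ to $y$, a woman $w$ lies strictly between $x$ and $y$ on his list, and $\pi$ moves $w$ from a man she ranks below $m$ to a man she ranks above $m$.
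\end{description}
\end{enumerate}
\end{lthm}

In particular, every cover relation of $\calR(I)$ is an edge of $G(I)$.

\subsection{Fair Stable Matchings}

The \dft{rank} of a partner is that partner's position in the submitted list. Let $S_M(\mu)$ and $S_W(\mu)$ be the total ranks of the men's and of the women's partners in $\mu$. A stable matching is \dft{sex-equal} if it minimizes $|S_M-S_W|$, and \dft{balanced} if it minimizes $\max(S_M,S_W)$.

For each agent, sort the partners that the agent has in all stable matchings, with multiplicity. A stable matching is a \dft{median} if it gives every agent a middle entry of this sequence.

\begin{lthm}[Cheng~\cite{Che10}]\label{thm:median}
A stable matching is a median if and only if its downset contains every rotation that lies in more than half of all downsets, and no rotation that lies in fewer than half. Finding a median stable matching is $\shP$-hard.
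\end{lthm}

\subsection{Width and Inversions}\label{sec:width}

A \dft{directed path decomposition} of a digraph is a sequence $(X_1,\dots,X_r)$ of vertex sets, called bags, with two properties. Each vertex lies in a nonempty interval of bags. For each arc $a\to b$, there are $i\le j$ with $a\in X_i$ and $b\in X_j$. Its width is $\max_i|X_i|-1$, and the \dft{directed pathwidth} of the digraph is the least width of such a decomposition. It does not increase when we pass to a subdigraph.

\begin{lthm}[Tamaki~\cite{Tam11}; see also~\cite{Nag12}]\label{thm:tamaki}
Given a digraph with $n$ vertices and directed pathwidth at most $k$, a directed path decomposition of width at most $k$ can be found in time $n^{O(k+1)}$.
\end{lthm}

We define the preference digraph of a family of lists just as for a domain. If the lists conform to a domain, their digraph is a subdigraph of that of the domain.

Fix an order $\sigma=(v_1,\dots,v_n)$ of the vertices of a digraph, and write $\sigma(v_i)=i$. An \dft{inversion} is a pair $(a,b)$ such that $\sigma(a)<\sigma(b)$ and $b\to a$ is an arc. It \dft{crosses cut $i$} if $\sigma(a)\le i<\sigma(b)$. A \dft{cover} of cut $i$ is a set of vertices that meets every inversion crossing it.

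\begin{lem}\label{lem:order}
Given a directed path decomposition of width $k$, we can efficiently find an order in which every cut has a cover of size at most $k+1$.
\end{lem}
\begin{proof}
Order the vertices by their first bags. Suppose that $v_i$ first appears in $X_j$, and let $(a,b)$ cross cut $i$. Then $a$ first appears no later than $X_j$, and $b$ no earlier. Because $b\to a$ is an arc, $a$ also appears in $X_j$ or later. Hence $a\in X_j$, so $X_j$ covers the cut.
\end{proof}

The converse holds for \emph{every} order. This will let us take $\sigma$ to be a ranking of the domain.

\begin{lem}\label{lem:inversions}
If a digraph has directed pathwidth at least $2p$, then in every order some cut is crossed by $p$ pairwise disjoint inversions.
\end{lem}
\begin{proof}
Suppose not. By K\H{o}nig's theorem, each cut has a cover of size at most $p-1$. Let $V$ be the vertex set and let $T_i=\{v_1,\dots,v_i\}$ for $0\le i\le n$. Call $(A,B)$ an \emph{$i$-separation} if $T_i\subseteq A$, $V\setminus T_i\subseteq B$, and no arc goes from $B\setminus A$ to $A\setminus B$. Its \emph{size} is $|A\cap B|=|A|+|B|-n$. A cover $X$ of cut $i$ gives the $i$-separation $(T_i\cup X,(V\setminus T_i)\cup X)$ of size $|X|$.

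Choose an $i$-separation $(A_i,B_i)$ of least size and, subject to this, with $|A_i|-|B_i|$ least. The pairs
\[
(A_i\cap A_{i+1},\,B_i\cup B_{i+1})\qquad\text{and}\qquad(A_i\cup A_{i+1},\,B_i\cap B_{i+1})
\]
are an $i$-separation and an $(i+1)$-separation. Their sizes have the same sum as those of $(A_i,B_i)$ and $(A_{i+1},B_{i+1})$, so both have least size. The tie-breaking rule now gives $A_i\subseteq A_{i+1}$ and $B_i\supseteq B_{i+1}$. Also $(A_0,B_0)=(\varnothing,V)$ and $(A_n,B_n)=(V,\varnothing)$.

Put $X_i=A_i\cap B_{i-1}$ for $1\le i\le n$. Then $v_i\in X_i$, and each vertex lies in an interval of bags. Consider an arc $a\to b$, and let $X_j$ be the last bag containing $b$. Then $b\in A_j\setminus B_j$, so $a\in A_j$. The least $i$ with $a\in A_i$ satisfies $i\le j$ and $a\in X_i$. Thus we have a directed path decomposition. Finally,
\[
X_i\subseteq(A_{i-1}\cap B_{i-1})\cup\{v_i\}\cup(A_i\cap B_i),
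\]
so its width is at most $2p-2$, a contradiction.
\end{proof}

\section{A Generic Construction}\label{sec:generic}

A \dft{swap} exchanges the partners of two couples. A \dft{schedule} is a sequence of perfect matchings $\mu_0,\dots,\mu_p$ in which $\mu_j$ comes from $\mu_{j-1}$ by a swap $\rho_j$, and no couple that has been separated is formed again. A \dft{link from $\rho_i$ to $\rho_j$}, where $i<j$, is a pair $(m,w)$ that is never a couple, with $w$ taking part in $\rho_i$ and $m$ taking part in $\rho_j$. Different links must use different pairs.

A schedule and a set of links define an instance. Each man lists his partners in chronological order, and each woman lists hers in reverse chronological order. For a link $(m,w)$ from $\rho_i$ to $\rho_j$, insert $w$ between the partners that $m$ has just before and just after $\rho_j$. Likewise, insert $m$ between the partners that $w$ has just before and just after $\rho_i$. Links inserted in the same gap may be put in any order.

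\begin{lem}\label{lem:schedule}
The rotations of this instance are $\rho_1,\dots,\rho_p$. The edges of its rotation digraph are given by the links and by the consecutive swaps of each man.
\end{lem}
\begin{proof}
The matching $\mu_0$ gives every man his first choice, so it is man-optimal. Suppose that $\mu_{j-1}$ is stable, and let $\rho_j$ move $m$ from $x$ to $y$. Any woman between $x$ and $y$ on his list comes from a link that starts at an earlier swap. That swap has already given her a partner whom she prefers to $m$, and she has only improved since. The woman $y$ prefers $m$ to her current partner. Hence $\rho_j$ is exposed in $\mu_{j-1}$, and $\mu_j$ is stable.

The matching $\mu_p$ gives every woman her first choice, so we have found all the rotations. Rule~1 gives the edges between consecutive swaps of a man. The only women strictly between consecutive partners of a man come from links, so Rule~2 gives exactly the edges of the links.
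\end{proof}

\section{From Large Width to Arbitrary Posets}\label{sec:large}

Let $H$ be a digraph on $[p]=\{1,\dots,p\}$ in which every edge $(i,j)$ has $i<j$. The instance $I(H)$ has men $m_j,m'_j$ and women $a_j,b_j$ for $j\in[p]$. Their lists are
\begin{align*}
m_j&:\ a_j,\ \ (b_i : (i,j)\in H),\ \ b_j & a_j&:\ m'_j,\ \ m_j\\
m'_j&:\ b_j,\ \ a_j & b_j&:\ m_j,\ \ (m_l : (j,l)\in H),\ \ m'_j,
\end{align*}
where the entries in parentheses are in increasing order of index.

This is the instance of the schedule that starts with the couples $(m_j,a_j)$ and $(m'_j,b_j)$ and swaps them for $j=1,\dots,p$. It has a link $(m_j,b_i)$ for each edge $(i,j)$. By Lemma~\ref{lem:schedule}, its rotation digraph is $H$. So every poset with $p$ elements is realized by some $I(H)$.

\begin{lthm}\label{thm:universal}
The men's lists in $I(H)$ conform to every domain of width at least $2p$, and so do the women's lists.
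\end{lthm}
\begin{proof}
Let $\calD$ be such a domain and choose $\sigma\in\calD$. By Lemma~\ref{lem:inversions}, some cut of $\sigma$ is crossed by $p$ disjoint inversions.

For the men's lists, name these inversions $(a_1,b_1),\dots,(a_p,b_p)$ so that $\sigma(b_1)<\dots<\sigma(b_p)$. Since they cross a common cut, every $a_j$ comes before every $b_i$. Hence the list of $m_j$ is a sublist of $\sigma$. Since $(a_j,b_j)$ is an inversion, the list of $m'_j$ is a sublist of some $\lambda_j\in\calD$.

For the women's lists, name the inversions $(m_1,m'_1),\dots,(m_p,m'_p)$ so that $\sigma(m_1)<\dots<\sigma(m_p)$. The list of $b_j$ is a sublist of $\sigma$, and the list of $a_j$ is a sublist of a ranking that inverts $(m_j,m'_j)$.
\end{proof}

Thus $I(H)$ is a $(\frD,\frE)$-instance whenever both classes have unbounded width. Building it requires no knowledge of the classes. If the women are unrestricted, we can also avoid unacceptable pairs, at the cost of one extra man.

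\begin{lthm}\label{thm:complete}
Let $\calD$ be a domain of width at least $2p$ on a set $W$. Every poset with $p$ elements is realized by an instance with women $W$, with $|W|+1$ men, and with complete lists, in which every man's list belongs to $\calD$.
\end{lthm}
\begin{proof}
Take $I(H)$ and identify its women with elements of $W$ as above. Give $m_j$ the list $\sigma$ and $m'_j$ the list $\lambda_j$. For each unused woman $g$, add a man $f_g$. Add one more man $z$. All the new men have the list $\sigma$. Each woman of $I(H)$ lists her original entries, then $z$, and then everybody else. Each unused woman $g$ lists $f_g$, then $z$, and then everybody else.

Let $I^-$ be obtained by cutting each woman's list just before $z$. It consists of $I(H)$, some isolated couples and the isolated man $z$. Every stable matching of $I^-$ matches all the women, so it is also stable in the complete instance. It follows that $z$ is unmatched in every stable matching of the complete instance. In each of them, therefore, every woman has a partner whom she prefers to $z$. So the two instances have the same stable matchings.
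\end{proof}

\section{From Small Width to Branching Programs}\label{sec:small}

Fix an instance $I$ and an order $\sigma=(w_1,w_2,\dots)$ of the women. Inversions and covers refer to the preference digraph of the men's lists. We assume nothing about the women's lists.

For $X\subseteq W$, let $R(X)$ be the set of rotations that contain a woman of $X$. Let $t(X)$ be the number of different ways in which stable matchings assign partners to $X$. By Theorem~\ref{thm:rotations}, $R(X)$ is a union of $|X|$ chains, and $t(X)$ is the number of different intersections of downsets with $R(X)$. Clearly $t(X)\le n^{|X|}$.

\subsection{Separating the Rotation Poset}

Call a rotation \dft{upper} at cut $i$ if all its women have positions at most $i$. Call it \dft{lower} if they all have positions greater than $i$.

\begin{lem}\label{lem:separation}
Let $X$ cover cut $i$. Every rotation outside $R(X)$ is upper or lower. Among the rotations outside $R(X)$, no edge of $G(I)$ joins an upper one to a lower one.
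\end{lem}
\begin{proof}
A rotation moves each of its men down his list, so its women form a directed cycle in the preference digraph. A cycle with vertices on both sides of the cut contains an inversion that crosses the cut. It therefore meets $X$.

Now let $\pi\to\rho$ be an edge between rotations outside $R(X)$. Under Rule~1 the two rotations share a woman, so they are on the same side. Under Rule~2 there are arcs $x\to w\to y$ with $x,y$ in $\rho$ and $w$ in $\pi$. If the rotations were on opposite sides, one of these arcs would give an inversion that crosses the cut and avoids $X$.
\end{proof}

Let $\first(\rho)$ and $\last(\rho)$ be the least and the greatest position of a woman in $\rho$. For $A\subseteq\calR(I)$, say that a set $S$ \dft{guards} $A$ if it contains an end of every cover relation between $A$ and its complement.

\begin{cor}\label{cor:guard}
Sort the rotations by $\first$, breaking ties arbitrarily. Let $A$ be a nonempty prefix whose last element $\rho$ has $\first(\rho)=i$. If $X_i$ covers cut $i$, then $R(X_i\cup\{w_i\})$ guards $A$.
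\end{cor}
\begin{proof}
A rotation $\pi$ outside $R(X_i\cup\{w_i\})$ has $\first(\pi)\ne i$. So it is upper if it lies in $A$, and lower otherwise. Apply Lemma~\ref{lem:separation}.
\end{proof}

\begin{cor}\label{cor:forbidden}
If the lists of one side conform to a domain of width at most $k$, then $I$ does not realize $\mathcal K_{2k+5}$.
\end{cor}
\begin{proof}
Exchanging the sides reverses the rotation poset, and $\mathcal K_q$ is isomorphic to its reverse. So we may assume that the men are restricted. Suppose that $\calR(I)\cong\mathcal K_q$ with $q=2k+5$. Use the order of Lemma~\ref{lem:order}, and let $A$ be the prefix with $q$ elements. It is guarded by a union $S$ of at most $k+2$ chains, so $|S|\le2k+4<q$. Deleting $S$ from the Hasse diagram leaves a connected graph with more than $q$ vertices. This graph lies inside $A$ or inside its complement, but both have $q$ elements.
\end{proof}

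\subsection{Representing All Stable Matchings}

The separators found above may be large, because the chains may be long. What matters is that a downset can meet them in few ways.

Let $\calP$ be a poset, let $A\subseteq\calP$, and let $Z$ be a downset of the subposet $A$. The \dft{signature} of $Z$ is the pair of sets
\begin{align*}
\In(Z)&=\{\rho\notin A:\ \rho\prec\pi\text{ for some }\pi\in Z\},\\
\Out(Z)&=\{\rho\notin A:\ \rho\succ\pi\text{ for some }\pi\in A\setminus Z\}.
\end{align*}

\begin{lem}\label{lem:signatures}
Suppose that $S$ guards $A$ and that the downsets of $\calP$ have $t$ different intersections with $S$. Then the downsets of $A$ have at most $t^2$ different signatures.
\end{lem}
\begin{proof}
Let $\widehat Z$ be the downset of $\calP$ generated by $Z$. We claim that $\In(Z)$ consists of the elements outside $A$ that are equal to or below some element of $\widehat Z\cap S$. Every such element is clearly in $\In(Z)$. Conversely, if $\rho\in\In(Z)$, then a sequence of cover relations leads from $\rho$ up to an element of $Z$. One of these relations enters $A$, so it has an end in $S$. That end belongs to $\widehat Z\cap S$ and is equal to or above $\rho$.

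Hence $\In(Z)$ takes at most $t$ values. In the same way, $\Out(Z)$ is determined by the intersection of $S$ with the upset generated by $A\setminus Z$. Upsets are complements of downsets, so $\Out(Z)$ also takes at most $t$ values.
\end{proof}

Given any ordering $\rho_1,\dots,\rho_r$ of $\calP$, we define a layered digraph, the \dft{branching program} of the ordering. Layer $s$ consists of the signatures of the downsets of $A_s=\{\rho_1,\dots,\rho_s\}$. Write $\rho=\rho_{s+1}$. A node $(\In,\Out)$ of layer $s$ has up to two outgoing arcs.
\begin{itemize}
\item If $\rho\notin\Out$, an arc labeled ``take $\rho$'' leads to
$\big((\In\cup\{\pi:\pi\prec\rho\})\setminus A_{s+1},\ \Out\big)$.
\item If $\rho\notin\In$, an arc labeled ``skip $\rho$'' leads to
$\big(\In,\ (\Out\cup\{\pi:\pi\succ\rho\})\setminus A_{s+1}\big)$.
\end{itemize}
For a downset $Z$ of $A_s$, the set $Z\cup\{\rho\}$ is a downset of $A_{s+1}$ exactly when $\rho\notin\Out(Z)$. The set $Z$ itself is a downset of $A_{s+1}$ exactly when $\rho\notin\In(Z)$. In each case the new signature is the one displayed. By induction, the paths from the single node of layer $0$ to the single node of layer $r$ correspond bijectively to the downsets of $\calP$. The program can be built one layer at a time, in time polynomial in its size and in $r$.

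\begin{lthm}\label{thm:program}
Suppose that every cut $i$ of $\sigma$ has a cover $X_i$ with $t(X_i)\le t$. Given $I$ and $\sigma$, in time $(nt)^{O(1)}$ we can build a branching program whose paths correspond bijectively to the stable matchings of $I$.
\end{lthm}
\begin{proof}
Compute $\calR(I)$, sort it by $\first$, and build the program. We have $t(X_i\cup\{w_i\})\le nt$. By Corollary~\ref{cor:guard} and Lemma~\ref{lem:signatures}, each layer has at most $(nt)^2$ nodes. There are $O(n^2)$ layers. The covers are used only in the analysis.
\end{proof}

\section{\texorpdfstring{$k$}{k}-Range Preferences}\label{sec:range}

\subsection{Upper Bounds}

Suppose that the men's lists conform to a domain of range $k$, and let $\sigma$ be one of its rankings. Put $d=2k-1$. Each woman's position in any ranking of the domain is within $k-1$ of her position in $\sigma$. Therefore
\begin{equation}\label{eq:band}
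\text{if a man weakly prefers $x$ to $y$, then }\sigma(x)\le\sigma(y)+d.
\end{equation}
It follows that the set $X_i$ of women with positions in $[i+1,i+d]$ covers cut $i$.

\begin{lem}\label{lem:partners}
Let $J$ be an interval of positions. At most $|J|+2d$ men have a stable partner whose position lies in $J$.
\end{lem}
\begin{proof}
Write $J=[u,v]$. Among the matched men, let $U$ be the set of those with $\sigma(\mu_0(m))\le v+d$, and let $L$ be the set of those with $\sigma(\mu_z(m))<u-d$. A man weakly prefers $\mu_0(m)$ to each of his stable partners, and weakly prefers each of them to $\mu_z(m)$. By~\eqref{eq:band}, $L\subseteq U$, and every man with a stable partner in $J$ belongs to $U\setminus L$. Since $\mu_0$ and $\mu_z$ match the same women, $|U|-|L|$ is the number of matched women with positions in $[u-d,v+d]$.
\end{proof}

Karlin, Oveis Gharan and Weber~\cite{KOW18} proved that there is a constant $c>1$ such that an instance with $d$ men, $d$ women and complete lists has at most $c^d$ stable matchings. (See~\cite{KWY26} for a recent value of $c$.) The same bound holds for perfect stable matchings with incomplete lists, since these remain stable when the missing entries are appended to the lists.

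\begin{cor}\label{cor:states}
$t(X_i)\le(8c)^d$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:partners}, the set of men matched to $X_i$ is one of at most $2^{3d}$ sets. Fix this set. The restriction of a stable matching to these men and the matched women of $X_i$ is a perfect stable matching of the instance that they induce. There are at most $c^d$ of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(2)]
Assign to each rotation $\rho$ the interval $[\first(\rho)-d,\last(\rho)]$. The intervals of the two ends of an edge $\pi\to\rho$ intersect. Under Rule~1 this holds because the rotations share a woman. Under Rule~2, \eqref{eq:band} gives $\sigma(x)-d\le\sigma(w)\le\sigma(y)+d$, and hence $\first(\rho)-d\le\last(\pi)$ and $\first(\pi)-d\le\last(\rho)$. So the intervals define a path decomposition of the Hasse diagram.

Suppose that $i$ lies in the interval of $\rho$. Then $\rho$ contains a woman with position in $[i,i+d]$. This is immediate if $\first(\rho)\ge i$, and otherwise it follows from Lemma~\ref{lem:separation} at cut $i-1$. By Lemma~\ref{lem:partners}, each woman has at most $2d+1$ stable partners and so lies in at most $2d$ rotations. Each bag therefore has at most $2d(d+1)<8k^2$ elements.
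\end{proof}

\subsection{A Matching Lower Bound}\label{sec:grid}

\begin{prop}\label{prop:grid}
For each $a\ge1$, the product order on $[a]^3$ is realized by an instance with complete lists and range $10a$ on both sides.
\end{prop}
\begin{proof}
There are $a$ blocks. Block $h$ has women $w^h_1,\dots,w^h_{2a}$ and men $r^h_x,c^h_y$ for $x,y\in[a]$. Initially $r^h_x$ is matched to $w^h_{a+1-x}$, and $c^h_y$ is matched to $w^h_{a+y}$. For all $(h,x,y)\in[a]^3$ in lexicographic order, swap the partners of $r^h_x$ and $c^h_y$.

By induction, just before this swap the two men hold $w^h_{a-x+y}$ and $w^h_{a-x+y+1}$, respectively. Indeed, each swap raises the subscript of the partner of $r^h_x$ by one and lowers that of the partner of $c^h_y$ by one, and these men have taken part in $y-1$ and $x-1$ swaps. In particular no couple is formed twice. For $h<a$, add the link $(r^{h+1}_x,w^h_{a-x+y})$ from swap $(h,x,y)$ to swap $(h+1,x,y)$. These pairs are distinct and are never couples. By Lemma~\ref{lem:schedule}, each edge of the rotation digraph increases one coordinate by one, and all such edges are present. So the rotation poset is $[a]^3$.

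Next we complete the lists. The original list of an agent in block $h$ lies within blocks $h-1,h,h+1$. The new list consists of blocks $1,\dots,h-2$ in order, the original list, the other members of blocks $h-1,h,h+1$, and finally blocks $h+2,\dots,a$ in order. An agent in block $h$ then has a position in $(2a(h-3),\,2a(h+2)]$ on every list. Thus the range is at most $10a$.

It remains to show that the stable matchings are unchanged. In each added pair, at least one member puts the other after their whole original list. Hence the old stable matchings are still stable. Run the man-proposing algorithm one block at a time. A man in block $h$ is rejected by the women in blocks $1,\dots,h-2$, who already hold partners from their original lists. He is then accepted by his original first choice, who has had no other proposal. So the man-optimal stable matching is unchanged. By the same argument, so is the woman-optimal one. In every stable matching, each agent is therefore at least as well off as with the last entry of their original list. No added pair can be used, and the claim follows.
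\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(3)]
Take $a=\lfloor k/10\rfloor$. The Hasse diagram of $[a]^3$ is the three-dimensional grid. Delete a set of fewer than $a^2/6$ vertices. Choose two independent uniform vertices of the grid, and join them by changing one coordinate at a time. The path lies in three axis-parallel lines, each uniform among the $a^2$ lines in its direction. So it avoids the deleted set with probability greater than $1/2$. It follows that some remaining component contains more than half of the vertices of the grid. But a graph of treewidth $\tau$ has a set of at most $\tau+1$ vertices whose deletion leaves no such component. Thus $\tau+1\ge a^2/6$.
\end{proof}

\section{Algorithmic Implications}\label{sec:algorithms}

\subsection{Counting, Sampling and Fair Stable Matchings}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:range}(1)]
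The excluded poset was found in Corollary~\ref{cor:forbidden}. By symmetry, assume that the men are restricted. For width $k$, apply Theorem~\ref{thm:tamaki} and Lemma~\ref{lem:order} to the preference digraph of their lists. Then Theorem~\ref{thm:program} applies with $t=n^{k+1}$. For range $k$, use the given ranking as $\sigma$. By Corollary~\ref{cor:states}, Theorem~\ref{thm:program} applies with $t=2^{O(k)}$.

Each task can now be done in time polynomial in $n$ and the size of the branching program. Dynamic programming gives the number of paths from the first layer to each node, and from each node to the last layer. This counts the stable matchings. Choosing a uniform integer and returning the path with that index samples one exactly; with fair coins, the time bound holds in expectation. The same numbers give the number of downsets that contain each rotation, and hence a median by Theorem~\ref{thm:median}.

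Eliminating a rotation raises $S_M$ by a fixed amount and lowers $S_W$ by a fixed amount. Each of the two total changes is at most $n^2$. For every node, record which pairs of total changes occur on paths to that node. At the last layer we obtain all attainable pairs $(S_M,S_W)$, with a stable matching for each. This solves the sex-equal and balanced problems.
\end{proof}

In the \dft{Mallows model} with dispersion $q\in(0,1)$, a ranking is drawn with probability proportional to $q^j$, where $j$ is the number of pairs that it orders differently from a fixed reference ranking.

\begin{cor}\label{cor:mallows}
Fix $q\in(0,1)$. Suppose that the men's complete lists are drawn from the Mallows model with a common reference ranking, and that the women's lists are arbitrary. With probability $1-O(1/n)$, all five tasks take polynomial time.
\end{cor}
\begin{proof}
A given element is displaced by at least $s$ positions with probability at most $2q^s$~\cite[Theorem~1.1]{BP15}. Take $s=\lceil3\log n/\log(1/q)\rceil$. With probability at least $1-2/n$, the men's lists have range at most $2s=O(\log n)$. Apply Theorem~\ref{thm:range}(1), using any man's list as the given ranking.
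\end{proof}

\subsection{Hardness for Unbounded Width}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Theorem~\ref{thm:universal}, every $I(H)$ is a $(\frD,\frE)$-instance, so every poset is realized. Counting downsets is $\shP$-hard~\cite{PB83} and is equivalent to $\shBIS$ under approximation-preserving reductions~\cite{DGGJ04}. This gives the claims about counting. Given any instance $I$, take $H=G(I)$, with its vertices numbered topologically. By Theorem~\ref{thm:median}, the downset of a median of $I(H)$ is also the downset of a median of $I$. Hence finding a median is $\shP$-hard.

For the two remaining problems we reduce from Clique. If $H$ has $p$ vertices, the lists of $I(H)$ show that the stable matching of a downset $Z$ satisfies
\begin{equation}\label{eq:costs}
S_M=2p+\sum_{j\in Z}\big(2+\indeg(j)\big),\qquad S_W=2p+\sum_{j\notin Z}\big(2+\outdeg(j)\big).
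\end{equation}

Let a graph with $N$ vertices and $E$ edges be given, together with a clique size $K$. Put $Q=\binom K2$. We may assume that $2\le K\le N$ and $Q\le E$. Define
\[
c=N+4,\qquad \Lambda=2c(E+1),\qquad u=K\Lambda+Qc,\qquad \ell=c(N+E-K-Q),
\]
and let $P=1+N\Lambda+Ec+c(N+E)$.

The digraph $H$ has a \emph{middle} node for each vertex and for each edge of the graph. It also has two nodes $\bot,\top$ and two sets $L,U$ of $P$ nodes each. Its edges are as follows.
\begin{itemize}
\item Each vertex node points to the nodes of its incident edges.
\item Each node of $L$ points to $\bot$ and $\top$. Both of these point to each node of $U$, and $\bot$ points to $\top$.
\item We add edges from $L$ to the middle nodes until $2+\indeg$ equals $\Lambda$ at each vertex node and $c$ at each edge node. We add edges from the middle nodes to $U$ until $2+\outdeg$ equals $c$ at each middle node.
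\item There is a directed path with $\ell$ edges inside $L$, and one with $u$ edges inside $U$.
\end{itemize}
This digraph is acyclic and has polynomial size. Put $C=2p+3P+2$ and $\Theta=C+\ell+u$. We evaluate~\eqref{eq:costs} in three cases.

If $\top\in Z$, then $L\cup\{\bot\}\subseteq Z$. Hence $S_M\ge C+\ell+P>\Theta$, while $S_W\le2p+2P+u+c(N+E)<\Theta$.

If $\bot\notin Z$, then $Z$ avoids $U\cup\{\top\}$. Hence $S_W\ge C+u+P>\Theta$, while $S_M\le2p+2P+\ell+N\Lambda+Ec<\Theta$.

Otherwise $Z$ consists of $L\cup\{\bot\}$, some $v$ vertex nodes, and some $e$ edge nodes whose endpoints are among those vertices. Every such choice gives a downset, and
\[
S_M=\Theta+(v-K)\Lambda+(e-Q)c,\qquad S_W=\Theta-(v-K)c-(e-Q)c.
\]

A clique of size $K$ gives $S_M=S_W=\Theta$. Conversely, suppose that $S_M=S_W$ or that $\max(S_M,S_W)\le\Theta$. Either condition puts us in the third case. If $S_M=S_W$, then $(v-K)(\Lambda+c)+2c(e-Q)=0$. Since $|e-Q|\le E$, this forces $v=K$ and $e=Q$. If $\max(S_M,S_W)\le\Theta$, then the bound on $S_M$ gives $v\le K$, and the bound on $S_W$ then gives $e\ge Q$. In both cases the graph has a clique of size $K$.
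\end{proof}

\subsection{Stable Roommates}

\begin{proof}[Proof of Theorem~\ref{thm:roommates}]
Suppose first that the width is at most $k$. We use the standard bipartite double of the instance (see, e.g.,~\cite{DM10}). Each agent gets a male and a female copy, and each copy has the agent's list. Call this marriage instance $I$. The preference digraph of its men has directed pathwidth at most $k$. Exchanging the two copies of every agent maps each stable matching $\mu$ of $I$ to a stable matching $\mu^*$. The stable matchings of the roommates instance correspond to those with $\mu=\mu^*$.

The map $\mu\mapsto\mu^*$ reverses the men's preference order on stable matchings. It therefore sends each rotation $\rho$ to a rotation $\rho^*$, with $\rho^{**}=\rho$. Consider a sequence of eliminations from $\mu$ to $\mu_z$. Its mirror image, read backwards, leads from $\mu_0$ to $\mu^*$. So if $\mu$ has downset $Z$, then $\mu^*$ has downset $\{\rho^*:\rho\notin Z\}$. Consequently $\rho\mapsto\rho^*$ reverses the order of $\calR(I)$, and $\mu=\mu^*$ exactly when $Z$ contains one member of each pair $\{\rho,\rho^*\}$ and not the other. If some $\rho$ equals $\rho^*$, there is no solution.

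Otherwise, take $\sigma$ and the covers $X_i$ from Lemma~\ref{lem:order}. Sort the pairs by the key $\min(\first(\rho),\first(\rho^*))$, and list the two members of each pair consecutively. Let $A$ be a prefix made up of whole pairs, the last of which has key $i$. Put $X=X_i\cup\{w_i\}$ and $S=R(X)\cup R(X)^*$.

We claim that $S$ guards $A$. A rotation $\rho\notin S$ lies in $A$ exactly when $\rho$ or $\rho^*$ is upper at cut $i$. Suppose that $\pi,\rho\notin S$ form a cover relation. Then so do $\rho^*$ and $\pi^*$. By Lemma~\ref{lem:separation}, $\pi$ and $\rho$ are on the same side of the cut, and so are $\pi^*$ and $\rho^*$. Thus $\pi\in A$ if and only if $\rho\in A$, as claimed.

The intersection $Z\cap S$ is determined by the partners of $X$ in $\mu$ and in $\mu^*$. By Lemma~\ref{lem:signatures}, the layer of $A$ in the branching program has at most $t(X)^4\le n^{4k+8}$ nodes. The next layer has at most twice as many. Merge the two steps of each pair into one, keeping only the combinations that take one rotation and skip the other. The paths of the resulting program are the stable matchings of the roommates instance. Costs are additive over rotations, so we can count, sample, and find a path of minimum cost.

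Now suppose that the width is unbounded. Given a graph on $[p]$, create agents $m_j,m'_j,a_j,b_j$ for $j\in[p]$, with lists
\begin{align*}
m_j&:\ a_j,\ \ (m_i : i\text{ adjacent to }j),\ \ b_j & a_j&:\ m'_j,\ \ m_j\\
m'_j&:\ b_j,\ \ a_j & b_j&:\ m_j,\ \ m'_j,
\end{align*}
where the entries in parentheses are in increasing order of index. These lists conform to every domain of width at least $4p$. To see this, take a ranking $\sigma$ of the domain and $2p$ disjoint inversions that cross one of its cuts. Sort the inversions by their earlier elements, and name them $(a_1,b_1),\dots,(a_p,b_p),(m_1,m'_1),\dots,(m_p,m'_p)$. The lists of $m_j$ and $b_j$ are sublists of $\sigma$, and the other two lists are inversions.

No stable matching pairs $m_j$ with some $m_i$. Otherwise $a_j$ would have to be matched to $m'_j$ to avoid blocking with $m_j$. Then $b_j$ would be unmatched and would block with $m'_j$. So each group of four agents is matched within itself, in one of its two perfect matchings. The pair $\{m_i,m_j\}$ blocks exactly when $i$ and $j$ are adjacent, $m_i$ has $b_i$, and $m_j$ has $b_j$. The stable matchings therefore correspond to the independent sets of the graph. Counting these is $\shP$-hard~\cite{PB83} and has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$~\cite{DGGJ04}.
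\end{proof}

\section{Discussion and Questions}\label{sec:discussion}

\paragraph{Complete lists on both sides.} The hard side of Theorem~\ref{thm:main} uses unacceptable pairs, and Theorem~\ref{thm:complete} replaces them by freedom in the women's lists. Some assumption of this kind is needed. In the $1$-attribute model each side may use a ranking and its reverse, so both widths are as large as possible. Yet with complete lists its rotation posets are chains~\cite{CGM12a}.

\begin{que}
Which pairs of classes of domains realize every poset when all lists must be complete?
\end{que}

\paragraph{The dependence on the width.} The exponent of our algorithms grows with the width. For the range, Lemma~\ref{lem:partners} removes this dependence by limiting the number of men who can be matched near a cut. For bounded width, a single woman can have many stable partners, and that argument fails.

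\begin{que}
Is counting stable matchings fixed-parameter tractable when parameterized by the width of one side?
\end{que}

\paragraph{Approximate counting.} By Theorem~\ref{thm:main}, no restriction of the kind studied here gives a problem strictly between exact polynomial-time counting and $\shBIS$. An FPRAS for any one pair of classes of unbounded width would give an FPRAS for all stable marriage instances.

\begin{que}
Does counting stable matchings admit an FPRAS?
\end{que}

\end{document}
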